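# Closed prime ideals and the corona theorem for the Berkovich space of bounded analytic functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be an algebraically closed field, complete for a nontrivial nonarchimedean absolute value. We assume nothing about its characteristic or spherical completeness. Let $\mathbb D=\{z\in K:|z|<1\}$, and let $A_d$ be the algebra of power series in $d$ variables with bounded coefficients, with the Gauss norm. Its Berkovich space $\mathscr M(A_d)$ is the compact space of multiplicative seminorms $\varphi\le\|\cdot\|$. It contains the points $\delta_z(f)=|f(z)|$ for $z\in\mathbb D^d$.

Write $A=A_1=H^\infty$, with coordinate $Z$. Order $\mathfrak M=\mathscr M(A)$ pointwise, and put $\mathfrak C=\{\varphi\in\mathfrak M:\varphi(Z)=1\}$. A point has *type IV* if its kernel is nonzero and nonmaximal.

For $a,b\in\mathbb D$ and $t>0$ put
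$$G(a,b)=-\log|a-b|,\qquad \Delta(a,t)=\{z:G(z,a)>t\},\qquad \zeta_{a,t}(f)=\sup_{\Delta(a,t)}|f|,$$
and $\zeta_{a,\infty}=\delta_a$. A sequence $(a_n,k_n)$ in $\mathbb D\times\mathbb Z_{\ge1}$ is *regular* if
$$\sup_n\sum_{m\ne n}k_mG(a_n,a_m)<\infty .$$
A sequence $(a_n)$ is regular if $(a_n,1)$ is. For a regular $(a_n,k_n)$ and a nonprincipal ultrafilter $U$ on $\mathbb N$, set
$$\theta_s=\lim_U\zeta_{a_n,s/k_n}\quad(0<s<\infty),\qquad \theta_0=\sup_s\theta_s,\qquad\theta_\infty=\inf_s\theta_s. \tag{1}$$
These are the points $\zeta^{\mathbf k,e^{-s}}_{\mathbf a,U}$, $\zeta^{\mathbf k,1}_{\mathbf a,U}$ and $\zeta^{\mathbf k,0}_{\mathbf a,U}$ of Araujo [A]. We use his three families:

- $\mathfrak M_1$ consists of all the points $\theta_s$ with $0<s<\infty$.
- $\mathfrak M_0$ consists of the points $\lim_U\zeta_{a_n,t_n}$ with $|a_n|\to1$. It includes the corresponding limits $\lim_U\delta_{a_n}$.
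- $\mathfrak M_0'$ consists of those limits for which $(a_n)$ is regular and the closed discs $\{G(\cdot,a_n)\ge t_n\}$ are pairwise disjoint.

A *regular point* is a point $\lim_U\delta_{a_n}$ with $(a_n)$ regular.

### Previous results

Van der Put [P] showed that regular points have maximal kernel. Escassut [E1] found a nonzero nonmaximal closed prime ideal.

Araujo [A] proved that points of type IV exist. He constructed them above each point of $\mathfrak M_0$ with nonzero kernel (his Theorem 2.1), and along a linearly ordered continuum above each regular point (Theorem 2.2). He showed that points of $\mathfrak M_1$ are not determined by their kernels. He did not determine which closed primes are kernels or which points share a kernel, and he ended with four open questions, the last due to van der Put.

Escassut proved that each maximal ideal is the kernel of only one point, and that these points lie in the closure of $\mathbb D$; see [E2]. Density of $\mathbb D$ in all of $\mathfrak M$ is conjectured in [EM] and listed as open in [A]. Deninger [D] lists it as open for every $d\ge1$. I know of no later solution of these problems.

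### New results

**Theorem 1.** For every $d\ge1$, $\mathbb D^d$ is dense in $\mathscr M(A_d)$.

The next three theorems replace Araujo's existence theorem by a classification.

**Theorem 2.** For every prime ideal $\mathfrak p\subset A$, the quotient seminorm $q_{\mathfrak p}(h)=\inf_{f\in\mathfrak p}\|h-f\|$ is multiplicative. Hence the kernels of points of $\mathfrak M$ are exactly the closed prime ideals, and $q_{\mathfrak p}$ is the largest point vanishing on $\mathfrak p$.

**Theorem 3.** Let $\varphi\in\mathfrak M$ have kernel $\mathfrak p\neq0$. Then $\varphi\ne q_{\mathfrak p}$ if and only if $\varphi\in\mathfrak M_1$. If $\varphi=\theta_s\in\mathfrak M_1$, then $q_{\mathfrak p}=\theta_0$.

Thus a nonzero closed prime is the kernel of exactly one point, unless it is the kernel of a point of $\mathfrak M_1$.

**Theorem 4.**

(a) For every $\varphi\in\mathfrak C$, the whole set $\{\psi\in\mathfrak M:\psi\ge\varphi\}$ is linearly ordered, compact and connected.

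(b) The points of type IV are exactly the points of $\mathfrak C\setminus\{\|\cdot\|\}$ that are not minimal in $\mathfrak M$.

(c) If $\varphi\in\mathfrak C$ and $\varphi(f)<r<\|f\|$, there is $\psi\in\mathfrak M_0'$ of type IV with $\psi\ge\varphi$ and $\psi(f)=r$.

Finally, we answer the four questions of [A].

**Theorem 5.**

(a) If $\lim_Uk_n=\infty$, then $\theta_\infty$ has type IV and is the only point of $\mathfrak M$ with its kernel. It belongs to $\mathfrak M_0'$.

(b) Every nonmaximal closed prime ideal is stable under differentiation.

(c) Some point of $\mathfrak M_0$ has a kernel that is maximal, stable under differentiation, and different from the kernel of every point of $\mathfrak M_0'$.

So Questions 1, 2 and 4 have positive answers, although the example proposed in Question 1 does not work. Question 3 has a negative answer.

Throughout, "most" means "all in some member of the ultrafilter under discussion".

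## 2. Proof of Theorem 1

We use the following theorem, due to van der Put [P] for $N=1$ and to Bartenwerfer [Ba] in general; see [D, §4].

**Bézout theorem.** If $F_1,\dots,F_m\in A_N$ and $\inf_{\mathbb D^N}\max_j|F_j|>0$, then the $F_j$ generate the unit ideal.

Since [D] states it over $p$-adic fields, we first derive it for any $K$ from the Bartenwerfer–van der Put vanishing theorem [KST, §1]. That theorem says that on a closed unit polydisc, $H^i(\mathcal O^\circ)$ is killed by every $\pi\in K$ with $|\pi|<1$, for $i>0$. Here $\mathcal O^\circ$ is the sheaf of functions bounded by $1$.

Fix such a $\pi\neq0$. Exhaust the rigid open polydisc $X$ by closed polydiscs $X_l$ of radii $\rho_l\uparrow1$ in $|K^\times|$. Let $c_l=\sum c_{l,\alpha}Z^\alpha\in\mathcal O^\circ(X_l)$ be given. Choose $l(\alpha)$ with $\rho_{l(\alpha)}^{|\alpha|}\ge|\pi|$, and solve $b_{l,\alpha}-b_{l+1,\alpha}=c_{l,\alpha}$ with $b_{l(\alpha),\alpha}=0$. Then $|\pi b_{l,\alpha}|\rho_l^{|\alpha|}\le1$, and $b_l=c_l+b_{l+1}$ converges on $X_l$. So $\pi$ kills $\varprojlim^1\mathcal O^\circ(X_l)$, and the Milnor sequence gives $\pi^2H^i(X,\mathcal O^\circ)=0$ for $i>0$.

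Scale so that $\|F_j\|\le1$, and take $\lambda\in K^\times$ with $\max_j|F_j|\ge|\lambda|$. The homology sheaves of the Koszul complex of the $F_j$ over $\mathcal O^\circ$ are killed by $\lambda$, as one sees on the admissible cover $\{|F_j|\ge|\lambda|\}$. The two hypercohomology spectral sequences, tensored with $K$, now show that the Koszul complex over $\mathcal O^\circ(X)\otimes K=A_N$ is exact. This gives the Bézout theorem.

*Proof of Theorem 1.* We add variables, as in the Rabinowitsch trick. Since $|K^\times|$ is dense in $(0,\infty)$, it suffices to prove the following. If $\varphi(f_i)<1<\varphi(h_j)$ for $i\le m$ and $j\le n$, then some $z\in\mathbb D^d$ satisfies $|f_i(z)|<1<|h_j(z)|$ for all $i,j$.

In $A_{d+m+n}$, with new variables $Y_i,T_j$, consider the functions
$$Y_i-f_i,\qquad 1-T_jh_j .$$
If they all have absolute value less than $1$ at a point $(z,y,t)\in\mathbb D^{d+m+n}$, then $z$ is as required. Otherwise they generate the unit ideal, by the Bézout theorem.

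Let $\chi:A_d\to L$ be the map to the completed residue field of $\varphi$. The formula
$$\sum g_{\alpha\beta}Y^\alpha T^\beta\longmapsto\sum\chi(g_{\alpha\beta})\chi(f)^\alpha\chi(h)^{-\beta}$$
defines a unital homomorphism $A_{d+m+n}\to L$, because the $g_{\alpha\beta}\in A_d$ are bounded and $|\chi(f_i)|,|\chi(h_j)^{-1}|<1$. It kills all the displayed functions, so they do not generate the unit ideal. ∎

Consequently every $\varphi\in\mathfrak M$ equals $\lim_{\mathcal U}\delta_z$ for some ultrafilter $\mathcal U$ on $\mathbb D$. We call $\mathcal U$ a *representative* of $\varphi$.

On a disc $|z|\le\rho<1$, each nonzero $f\in A$ is a polynomial times a function of constant absolute value. So a point outside $\mathfrak C$ is a norm or some $\delta_a$. Dividing out powers of $Z-a$ shows that no nonzero prime lies strictly inside $(Z-a)A$. Hence:

$(*)$ *If a nonzero prime $\mathfrak p$ contains no $Z-a$ with $a\in\mathbb D$, then every point vanishing on $\mathfrak p$ lies in $\mathfrak C$.*

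This applies in particular to the nonzero kernels of points of $\mathfrak C$.

## 3. Potentials

A *divisor* is a function $\mu:\mathbb D\to\mathbb Z_{\ge0}$ with $\sum_b\mu(b)(1-|b|)<\infty$. We regard it as a measure and write $[b]$ for a unit mass. Its *potential* is
$$u_\mu(a,t)=\sum_b\mu(b)\min(t,G(a,b))=\int_0^t\mu(\Delta(a,s))\,ds,\qquad u_\mu(a)=u_\mu(a,\infty).$$
It is finite for $t<\infty$. Conversely, a countable sum of divisors whose potential is finite at one pair $(a,t)$ with $t>0$ is a divisor. The value $u_\mu(a,t)$ does not change if $a$ is replaced by $a'$ with $G(a,a')\ge t$.

For $0\le t<t'<\infty$ we have
$$(t'-t)\,\mu(\Delta(a,t'))\le u_\mu(a,t')-u_\mu(a,t),\qquad t\,u_\mu(a,t')\le t'u_\mu(a,t), \tag{2}$$
$$u_{\mu|\Delta(a,t)}(a)\ge u_\mu(a)-u_\mu(a,t). \tag{3}$$

The zeros of $f\ne0$ form a divisor $\operatorname{div}f$, whose potential we denote by $u_f$. The Newton polygon gives
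$$\zeta_{a,t}(f)=\|f\|e^{-u_f(a,t)}.$$
Accordingly we put $u_f(\varphi)=\log(\|f\|/\varphi(f))\in[0,\infty]$.

Let $I(\mu)$ be the ideal of functions vanishing to order at least $\mu(b)$ at each $b$. Then $I(\operatorname{div}f)=fA$.

A divisor need not be of the form $\operatorname{div} f$. The next lemma, which uses convergence factors in the spirit of Lazard [L], is a sufficient substitute.

**Lemma 6.** For each divisor $\mu$ there are nonzero $f_1,f_2\in I(\mu)$ and a function $\omega(z)$, tending to $0$ as $|z|\to1$, such that $\min_iu_{f_i}(z,t)\le u_\mu(z,t)+\omega(z)$ for all $z,t$.

*Proof.* We may assume $\mu$ is infinite. List its nonzero points $b_j$ with multiplicity. Choose positive integers $N_j\to\infty$ with $\sum(N_j+1)G(0,b_j)<\infty$. For $|c|=1$ put
$$E_{j,c}=1+y+\dots+y^{N_j-1}+cy^{N_j},\qquad y=Z/b_j .$$
Its zeros have absolute value $|b_j|$.

Call $\{z:|z-w|<|w|\}$ the *class* of $w\neq0$. For at most one residue of $c$ does $E_{j,c}$ have a zero in a given class. The residue field is infinite, so we can successively choose $c_{i,j}$ for $i=1,2$ and $j\ge1$ so that no class contains zeros of two of the chosen polynomials. Put
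$$f_i=Z^{\mu(0)}\prod_j(1-Z/b_j)E_{j,c_{i,j}} .$$
The $j$-th factor is $1$ modulo $Z^{N_j}$ and has norm $|b_j|^{-N_j-1}$. So the partial products are bounded and converge $Z$-adically, hence uniformly on smaller discs. On such a disc almost all factors have absolute value $1$. Thus $\operatorname{div}f_i=\mu+\nu_i$, where no class meets both $\nu_1$ and $\nu_2$.

For each $z$ there is therefore an $i$ such that $|z-w|=\max(|z|,|w|)$ for all $w$ in the support of $\nu_i$. We may take
$$\omega(z)=\sum_w(\nu_1+\nu_2)(w)\min(G(0,z),G(0,w)).\qquad∎$$

For $\varphi\in\mathfrak C$ define $u_\mu(\varphi)=\inf\{u_f(\varphi):0\neq f\in I(\mu)\}$. Suppose $\varphi=\lim\zeta_{z_\iota,t_\iota}$ along an ultrafilter with $|z_\iota|\to1$, for instance along a representative. Then Lemma 6 gives
$$u_\mu(\varphi)=\lim u_\mu(z_\iota,t_\iota)=\min(u_{f_1}(\varphi),u_{f_2}(\varphi)).$$
So $u_\mu(\varphi)$ is finitely additive in $\mu$, and continuous and order-reversing in $\varphi\in\mathfrak C$. Moreover,
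$$u_\mu(\varphi)=\infty\iff I(\mu)\subset\ker\varphi. \tag{4}$$

### Level discs

Fix $f\neq0$ and $c>0$, and let $\mu=\operatorname{div}f$. If $u_f(z)>c$, concavity gives a unique $t(z)\in(0,\infty)$ with $u_f(z,t(z))=c$. The disc $\Delta(z,t(z))$ contains a zero of $f$. Hence every $w$ in it has $u_f(w)>c$ and $t(w)=t(z)$.

So $\{u_f>c\}$ is a countable disjoint union of discs $\Delta_n=\Delta(a_n,t_n)$, which we call the *level discs* of $(f,c)$. Put $\mu_n=\mu|\Delta_n$ and $k_n=\mu(\Delta_n)\ge1$. For $z\notin\Delta_n$, the function $G(z,\cdot)$ is constant on $\Delta_n$ and at most $t_n$ there. Therefore
$$k_nt_n+\sum_{m\ne n}k_mG(a_n,a_m)=c,\qquad u_{\mu_n}(z)=k_nt_n+u_f(z)-c\quad(z\in\Delta_n). \tag{5}$$
In particular $(a_n,k_n)$ is regular.

Now let $\varphi\in\mathfrak C$ have representative $\mathcal U$, and suppose $c<u_f(\varphi)$. Most $z$ lie in some $\Delta_{n(z)}$. The image $U$ of $\mathcal U$ under $z\mapsto n(z)$ is a nonprincipal ultrafilter. Define
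$$\varphi^{f,c}=\lim_U\zeta_{a_n,t_n}=\lim_{\mathcal U}\zeta_{z,t(z)} .$$
Then $\varphi^{f,c}\ge\varphi$ and $u_f(\varphi^{f,c})=c$. For fixed $\mathcal U$, the points $\varphi^{f,c}$ form a chain as $f$ and $c$ vary, because any two functions $t(z)$ are comparable for most $z$.

## 4. Proof of Theorem 2

The first lemma is an interpolation estimate related to those of [P].

**Lemma 7.** Let $\mu$ be a divisor supported in disjoint discs $\Delta_n=\Delta(a_n,t_n)$, and let $h\in A$. Then
$$\operatorname{dist}(h,I(\mu))\le R:=\sup_n\zeta_{a_n,t_n}(h)\,e^{u_\mu(a_n,t_n)-t_n}.$$

*Proof.* First let $\mu$ be the divisor of a monic polynomial $P$ with all zeros in $\mathbb D$, so that $\|P\|=1$. Let $H_n$ be the sum of the principal parts of $h/P$ at the points of $\Delta_n$. Then $r=P\sum H_n$ is a polynomial, and $h-r\in I(\mu)$.

On a thin annulus $\rho<|Z-a_n|<e^{-t_n}$, the negative part of the Laurent series of $h/P$ is $H_n=\sum_{j\ge1}\gamma_j(Z-a_n)^{-j}$. Cauchy's inequality, with the radius tending to $e^{-t_n}$, gives
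$$|\gamma_j|\le e^{-jt_n}\zeta_{a_n,t_n}(h)/\zeta_{a_n,t_n}(P)\le R .$$
So each rational function $H_n$ has Gauss norm at most $R$, and $\|r\|\le R$.

In general, fix $\varepsilon>0$. Write $\mu=\sum_{j\ge0}\lambda_j$ with each $\lambda_j$ finite and $\sum_{j\ge1}j\,u_{\lambda_j}(0)\le\varepsilon$. Let $Q_j$ be the monic polynomial whose zeros are $\lambda_j$. By the first case there are $r_j\equiv h\pmod{Q_0\cdots Q_j}$ with $\|r_j\|\le R$. Put $g_0=r_0$ and
$$g_j=g_{j-1}+(r_j-g_{j-1})\bigl(1-Q_j/Q_j(0)\bigr)^j .$$
By induction, $g_j\equiv h\pmod{Q_0\cdots Q_j}$, $g_j\equiv g_{j-1}\pmod{Z^j}$, and
$$\|g_j\|\le R\prod_{1\le i\le j}|Q_i(0)|^{-i}\le Re^\varepsilon .$$
So $g_j$ converges uniformly on smaller discs to some $g\in A$, with $\|g\|\le Re^\varepsilon$ and $h-g\in I(\mu)$. ∎

The second lemma is an analogue of Hoffman's factorization of Blaschke products [H].

**Lemma 8.** For each $N$, every divisor $\mu$ is a sum $\lambda_1+\dots+\lambda_N$ with $u_{\lambda_i}(a,t)\le u_\mu(a,t)/N+t$ for all $a,t,i$.

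*Proof.* It suffices to arrange that $\lambda_i(\Delta)\le\mu(\Delta)/N+1$ for all discs $\Delta=\Delta(a,t)$. Any two discs are nested or disjoint. So if $\mu$ is finite, its points can be listed with multiplicity so that every disc meets the list in an interval. Colour the list cyclically with $N$ colours. The general case follows by compactness of the space of colourings. ∎

*Proof of Theorem 2.* A point $\psi$ vanishing on $\mathfrak p$ satisfies $\psi(h)=\psi(h-f)\le\|h-f\|$ for $f\in\mathfrak p$. So $\psi\le q_{\mathfrak p}$, and only multiplicativity needs proof. This is clear for $\mathfrak p=0$ and $\mathfrak p=(Z-a)A$.

In the other cases, choose $\varphi\in\mathfrak M$ vanishing on a maximal ideal containing $\mathfrak p$. It exists because a nonzero Banach ring has nonempty spectrum [Be, Theorem 1.2.1]. By $(*)$, $\varphi\in\mathfrak C$. Fix a representative. We claim that
$$q_{\mathfrak p}\le\varphi^{f,c}\qquad(0\ne f\in\mathfrak p,\ c>0).$$

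Let $h\in A$ and $\eta>\varphi^{f,c}(h)$. For the level discs of $(f,c)$, the set $B=\{n:\zeta_{a_n,t_n}(h)<\eta\}$ lies in $U$. Put $\mu'=\sum_{n\in B}\mu_n$ and $\mu''=\sum_{n\notin B}\mu_n$. By (5), $u_{\mu''}\le c$ on $\bigcup_{n\in B}\Delta_n$. So $u_{\mu''}(\varphi)\le c$, and $I(\mu'')\not\subset\mathfrak p$ by (4).

Split $\mu'=\lambda_1+\dots+\lambda_N$ by Lemma 8. Then
$$I(\mu'')I(\lambda_1)\cdots I(\lambda_N)\subset fA\subset\mathfrak p .$$
Since $\mathfrak p$ is prime, it contains some $I(\lambda_i)$. Lemma 7 gives $q_{\mathfrak p}(h)\le\eta e^{c/N}$. Letting $N\to\infty$ and $\eta\downarrow\varphi^{f,c}(h)$ proves the claim.

These points $\varphi^{f,c}$ form a chain, so their pointwise infimum $\psi$ belongs to $\mathfrak M$. It vanishes on $\mathfrak p$, because $\varphi^{f,c}(f)=e^{-c}\|f\|$. Hence $\psi\le q_{\mathfrak p}\le\psi$. ∎

## 5. Proof of Theorem 3

Let $(a_n,k_n)$ be regular. For nonempty $B\subset\mathbb N$ put
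$$C_B=\sup_{n\in B}\sum_{m\in B\setminus\{n\}}k_mG(a_n,a_m).$$
If $a_n$ is a point of $\{a_m:m\in B\}$ nearest to $z$, then $G(z,a_m)\le G(a_n,a_m)$ for $m\in B$. Hence
$$\sum_{n\in B}k_nG(z,a_n)\le C_B+\sup_{n\in B}k_nG(z,a_n). \tag{6}$$

**Lemma 9.** Let $U$ be a nonprincipal ultrafilter on $\mathbb N$.

(a) For every $\varepsilon>0$ there is $B\in U$ with $C_B\le\varepsilon$.

(b) Suppose $\emptyset\neq\Omega\subset\mathbb D$ and $\lim_U\sup_{z\in\Omega}k_nG(z,a_n)=0$. Then there are integers $d_n\ge0$ with $\lim_Ud_n=\infty$ and $\sum_nd_nk_nG(z,a_n)\le2$ on $\Omega$.

*Proof.* (a) We use the standard maximum-cut argument. Colour a finite set of indices with $N$ colours so as to minimize the sum of $k_mk_nG(a_m,a_n)$ over pairs $m\neq n$ of the same colour. Recolouring one index cannot lower this sum, so each colour class $B$ has $C_B\le C_{\mathbb N}/N$. By compactness, $\mathbb N$ has a colouring with the same property. One of its classes lies in $U$.

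(b) By (a) and (6), there are $B_j\in U$ with $\min B_j\ge j$ and $\sum_{n\in B_j}k_nG(z,a_n)\le2^{1-j}$ on $\Omega$. Take $d_n=\#\{j\ge1:n\in B_j\}$. ∎

### Points of $\mathfrak M_1$

Consider the points (1). By (2),
$$u_f(\theta_s)\le u_f(\theta_{s'})\le(s'/s)\,u_f(\theta_s)\qquad(0<s<s'<\infty).$$
So $\theta_s$ is continuous in $s$, and the $\theta_s$ with $0\le s<\infty$ have a common kernel $\mathfrak p$.

For $\mu=\sum k_n[a_n]$ we have $u_\mu(\theta_s)\le s+C_{\mathbb N}$ and $u_\mu(\theta_{s'})-u_\mu(\theta_s)\ge s'-s$. So the $\theta_s$ are distinct, and $\mathfrak p\subsetneq\ker\theta_\infty$. This recovers the following facts from [A]: a point of $\mathfrak M_1$ is not minimal, has nonmaximal kernel, and is not the largest point with that kernel.

We show that $q_{\mathfrak p}=\theta_0$. Otherwise $u_f(q_{\mathfrak p})<c<u_f(\theta_0)$ for some $f$ and $c$. The set $\Omega=\{z:u_f(z)\le c\}$ belongs to any representative of $q_{\mathfrak p}$. For each $s>0$, most $n$ satisfy $u_f(a_n,s/k_n)>c$, and for these $n$ we have $k_nG(z,a_n)<s$ on $\Omega$. Lemma 9(b) gives a divisor $\nu=\sum d_nk_n[a_n]$ with
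$$u_\nu(q_{\mathfrak p})\le2,\qquad u_\nu(\theta_1)\ge\lim_Ud_n=\infty .$$
This contradicts (4).

### The converse

Suppose $\mathfrak p=\ker\varphi\neq0$ and $\varphi\ne q_{\mathfrak p}$. Then $\varphi$ and $q_{\mathfrak p}$ lie in $\mathfrak C$. We must show that $\varphi\in\mathfrak M_1$.

Choose $f,c$ with $u_f(q_{\mathfrak p})<c<u_f(\varphi)$, and a representative $\mathcal U$ of $\varphi$. We use the level discs of $(f,c)$ and the notation $k_n,t_n,n(z),U$ of §3. The set $\Omega=\mathbb D\setminus\bigcup\Delta_n$ belongs to any representative of $q_{\mathfrak p}$. Hence (4) gives
$$u_\nu\text{ bounded on }\Omega\ \Longrightarrow\ u_\nu(\varphi)<\infty. \tag{7}$$
By (5) and (6), this applies to every $\nu$ supported in $\bigcup\Delta_n$ with $\sup_n\nu(\Delta_n)/k_n<\infty$. Call such a $\nu$ *admissible*.

**Step 1: $s_0:=\lim_Uk_nt_n$ is positive.** Otherwise Lemma 9(b) applies to $\Omega$, and $\nu=\sum d_n\mu_n$ has $u_\nu\le2$ on $\Omega$. But (5) gives $u_\nu(z)\ge d_{n(z)}(u_f(z)-c)$, which tends to $\infty$ along $\mathcal U$. This contradicts (7).

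**Step 2: choice of centres.** For $b\in\prod_n\Delta_n$ put
$$\sigma(b)=\lim_{\mathcal U}k_{n(z)}G(z,b_{n(z)}).$$
Then $\sigma(b)\ge s_0$. Also $\sigma(b)<\infty$, because $\sum k_n[b_n]$ is admissible. We show that $s=\sup_b\sigma(b)$ is attained, and hence finite.

Choose reals $s_1<s_2<\cdots$ tending to $s$, and $b^j$ with $\sigma(b^j)>s_j$. By the ultrametric inequality,
$$B_j=\{n\ge j:\ k_nG(b_n^i,b_n^j)>s_i\text{ for all }1\le i\le j\}\in U .$$
Note that $B_1=\mathbb N$. Put $b_n=b_n^{j(n)}$, where $j(n)=\max\{j:n\in B_j\}$. For $n\in B_i$ we have $j(n)\ge i$, so $k_nG(b_n^i,b_n)>s_i$. Thus $\sigma(b)\ge s_i$ for all $i$, and $\sigma(b)=s$.

The sequence $(b_n,k_n)$ is regular. Let $\theta_r$ be the points (1) attached to it and to $U$, and put
$$\varphi_r=\lim_{\mathcal U}\zeta_{z,r/k_{n(z)}}\ge\varphi .$$
For $0<r<s$ we have $\varphi_r=\theta_r$. Both sides are continuous in $r$ by (2), so $\varphi_s=\theta_s\in\mathfrak M_1$. By continuity again, it remains to prove the next step.

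**Step 3: $\varphi_r=\varphi$ for all $r>s$.** Suppose that $u_g(\varphi_r)<u_g(\varphi)$ for some $g\neq0$. Put $\lambda=\operatorname{div}g$ and $\Gamma(z)=\Delta(z,r/k_{n(z)})$. By (3), there is $\eta>0$ such that
$$u_{\lambda|\Gamma(z)}(z)\ge\eta\quad\text{for most }z .$$

Since $r>s_0$, most $n$ satisfy $r/k_n>t_n$. For such $n$ and $z\in\Delta_n$, we have $\Gamma(z)\subset\Delta_n$, and (2) gives $t_n\lambda(\Delta_n)\le u_g(z,r/k_n)$. Now $u_g(\varphi_r)<\infty$ and $s_0>0$. So there are $L<\infty$ and $B\in U$ such that $r/k_n>t_n$ and $\lambda(\Delta_n)\le Lk_n$ for all $n\in B$.

Fix $\varepsilon>0$. For $n\in B$, consider the finitely many disjoint discs $\Gamma(z)\subset\Delta_n$ of positive $\lambda$-mass. Call one *heavy* if its mass exceeds $\varepsilon k_n$. At most $L/\varepsilon$ are heavy. The others can be collected greedily into at most $L/\varepsilon+1$ groups, each of mass at most $2\varepsilon k_n$. Number the heavy discs and the groups within each $\Delta_n$.

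These bounds do not depend on $n$. So there is an $i$ such that either $\Gamma(z)$ is the $i$-th heavy disc of $\Delta_{n(z)}$ for most $z$, or $\Gamma(z)$ belongs to the $i$-th group for most $z$. In the first case, choosing $b'_n$ in the $i$-th heavy disc whenever it exists gives $\sigma(b')\ge r>s$, which is impossible.

So the second case holds. Let $\nu_\varepsilon$ be the restriction of $\lambda$ to the union of the $i$-th groups. Then $\nu_\varepsilon(\Delta_n)\le2\varepsilon k_n$ for all $n$, and $u_{\nu_\varepsilon}(\varphi)\ge\eta$. Hence $\nu=\sum_{j\ge1}\nu_{2^{-j}}$ is admissible and $u_\nu(\varphi)=\infty$, contradicting (7). ∎

## 6. Proof of Theorem 4

(a) Fix a representative of $\varphi$. Let $\psi\ge\varphi$ and $0<c<u_f(\psi)$, and fix a representative of $\psi$. The two representatives induce ultrafilters $U$ and $V$, respectively, on the level discs of $(f,c)$. We claim that $U=V$.

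Suppose not. Put $s=\lim_Vk_nt_n$ and take $0<2\varepsilon<u_f(\psi)-c$. By Lemma 9(a) there is $B\in V\setminus U$ with $C_B\le\varepsilon$ and $k_nt_n\le s+\varepsilon$ on $B$. For $\nu=\sum_{n\in B}\mu_n$, (6) and (5) give
$$u_\nu(\varphi)\le s+2\varepsilon<s+u_f(\psi)-c\le u_\nu(\psi).$$
This contradicts $\psi\ge\varphi$.

Thus $\psi^{f,c}=\varphi^{f,c}$. If $\psi\neq\|\cdot\|$, then $\psi$ is the infimum of the chain of all $\psi^{f,c}$, as one sees by letting $c\uparrow u_f(\psi)$. So the compact set $\{\psi\ge\varphi\}$ is the closure of the chain $\{\varphi^{f,c}\}\cup\{\|\cdot\|\}$. It is a chain, since comparability is a closed relation.

Its topology is compact and refines the order topology, so the two topologies agree. Given $\psi_1<\psi_2$ in it, choose $f,c$ with $u_f(\psi_2)<c<u_f(\psi_1)$. Then $\varphi^{f,c}$ lies strictly between them. A compact densely ordered space is connected.

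(b) Points outside $\mathfrak C$ do not have type IV. Let $\varphi\in\mathfrak C\setminus\{\|\cdot\|\}$, and choose $f\neq0$ with $u_f(\varphi)>0$. Removing finitely many points from $\operatorname{div}f$ does not change its potential at $\varphi$. Choose such tails $\lambda_j$ with $\sum_ju_{\lambda_j}(0)<\infty$. Their sum is a divisor with infinite potential at $\varphi$, so $\ker\varphi\ne0$.

Suppose $\ker\varphi$ is maximal and $\psi<\varphi$. Then $\ker\psi=\ker\varphi$, so $\psi\in\mathfrak M_1$ by Theorem 3. But points of $\mathfrak M_1$ have nonmaximal kernel. So $\varphi$ is minimal.

Conversely, suppose $\varphi$ is minimal. Then $\varphi\notin\mathfrak M_1$, so $\varphi=q_{\ker\varphi}\ge q_{\mathfrak m}$ for any maximal ideal $\mathfrak m\supset\ker\varphi$. Hence $\varphi=q_{\mathfrak m}$, and its kernel is maximal.

(c) Take $\psi=\varphi^{f,c}$ with $c=\log(\|f\|/r)$. Then $\psi(f)=r$ and $\varphi<\psi<\|\cdot\|$, so $\psi$ has type IV. By (2), $\psi=\lim_U\zeta_{a_n,(1+1/n)t_n}$. The corresponding closed discs lie in the disjoint discs $\Delta_n$, so $\psi\in\mathfrak M_0'$. ∎

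## 7. Proof of Theorem 5(a)

Put $C=\max(1,C_{\mathbb N})$ and $D_n(s)=\Delta(a_n,s/k_n)$. For $s\ge C$ these discs are pairwise disjoint, because $k_mG(a_n,a_m)\le C$ for $m\neq n$.

**Type.** For $B\in U$, the divisor $\mu_B=\sum_{n\in B}k_n[a_n]$ has infinite potential at $\theta_\infty$. So $\ker\theta_\infty\ne0$. Since $\lim_Uk_n=\infty$, we have $\theta_\infty\ge\lim_U\zeta_{a_n,1}\in\mathfrak M_1$. So the kernel is nonmaximal.

**Uniqueness.** This can be deduced from Theorem 3 and [A, Theorem 2.11], but we give a direct proof.

Let $\ker\psi=\ker\theta_\infty$. Then $\psi\in\mathfrak C$ by $(*)$, and $u_{\mu_B}(\psi)=\infty$ for all $B\in U$. By (6), a representative of $\psi$ contains $\bigcup_{n\in B}D_n(s)$ for all $B\in U$ and $s>0$. Hence $\psi\le\theta_\infty$.

If $\psi\ne\theta_\infty$, choose $g$ and $\eta>0$ with $\ell:=u_g(\theta_\infty)<\ell+\eta<u_g(\psi)$. Given $\varepsilon>0$, choose $s\ge C$ with $u_g(\theta_{s/2})>\ell-\varepsilon$. By (2), for all $n$ in some $B\in U$, the function $g$ has at most $2\varepsilon k_n/s$ zeros in $D_n(s)$. Let $\nu_\varepsilon$ be the restriction of $\operatorname{div}g$ to $\bigcup_{n\in B}D_n(s)$. By (3), $u_{\nu_\varepsilon}(\psi)\ge\eta$. For all $n$ and $r>0$,
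$$u_{\nu_\varepsilon}(a_n,r/k_n)\le(2\varepsilon/s)(r+C)\le2\varepsilon(r+1). \tag{8}$$
The first inequality gives $u_{\nu_\varepsilon}(\theta_r)\le4\varepsilon$ for $r\le s$. For $r\ge s$ we get
$$u_{\nu_\varepsilon}(\theta_r)\le4\varepsilon+u_g(\theta_r)-u_g(\theta_s)\le5\varepsilon .$$

Put $\nu=\sum_{j\ge1}\nu_{2^{-j}}$. By (8), $\nu$ is a divisor, and for fixed $r$ the series for $u_\nu(a_n,r/k_n)$ converges uniformly in $n$. So $u_\nu(\theta_r)\le5$ for all $r$, and $u_\nu(\theta_\infty)\le5$ by continuity. But $u_\nu(\psi)=\infty$, contradicting (4).

**Membership in $\mathfrak M_0'$.** For integers $j\ge C$ with $j(j+1)\le k_n$, choose $b_{n,j}$ with $j<k_nG(b_{n,j},a_n)<j+1$. These points form a regular sequence: in the defining sum, those with the same $n$ contribute at most $1$, and the others at most $C$. The closed discs $\{G(\cdot,b_{n,j})\ge(j+1)/k_n\}$ lie in the disjoint sets $D_n(j)\setminus D_n(j+1)$.

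Put $\psi_j=\lim_U\zeta_{b_{n,j},(j+1)/k_n}$. By (2),
$$u_f(\theta_j)\le u_f(\psi_j)\le(1+1/j)\,u_f(\theta_j),$$
so $\psi_j\to\theta_\infty$. Thus $\theta_\infty$ lies in the closure of this countable family of disc seminorms without belonging to it. It is therefore their limit along a nonprincipal ultrafilter. ∎

## 8. Differentiation

**Lemma 10.** If $\varphi\in\mathfrak C$ and $\varphi(f)=0<\varphi(f')$ for some $f$, then $\varphi$ is a regular point.

*Proof.* Scale so that $\|f\|\le1$, take $0<\gamma<\varphi(f')$, and fix a representative $\mathcal U$. Most $z$ satisfy $|f'(z)|>\gamma$ and $|f(z)|<\gamma^2$. For these $z$, Hensel's lemma gives a zero $a(z)$ of $f$ with $|z-a(z)|\le|f(z)|/\gamma$ and $|f'(a(z))|>\gamma$. Since $|h(z)-h(w)|\le\|h\|\,|z-w|$ for $h\in A$, we get $\varphi=\lim_{\mathcal U}\delta_{a(z)}$.

At a simple zero $a$ we have $|f'(a)|=\|f\|\prod_{b\ne a}|a-b|$, where $b$ runs over the other zeros with multiplicity. So the zeros with $|f'(a)|>\gamma$ form a regular sequence. ∎

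*Proof of Theorem 5(b).* By Theorem 2 and $(*)$, a nonzero nonmaximal closed prime is the kernel of a point of $\mathfrak C$. That point is not regular, since regular points have maximal kernel [P]. Apply Lemma 10. ∎

**Proposition 11.** There is $\varphi\in\mathfrak M_0$ whose kernel is not contained in the kernel of any regular point.

*Proof.* Replacing $|\cdot|$ by a power, we may assume that $e^{-t}\in|K^\times|$ for all rational $t$. Fix a nonprincipal ultrafilter $U$ on $\mathbb N$.

**A combinatorial family.** We use the set-theoretic idea of covering by slaloms. A *width* is a sequence of integers $1\le w_n\le n$ with $\lim_Uw_n=\infty$. Call $Y\subset\prod_n\{0,\dots,n\}$ *$w$-covered* if there are sets $\Sigma_n\subset\{0,\dots,n\}$ with $|\Sigma_n|\le w_n$ such that each $h\in Y$ satisfies $h(n)\in\Sigma_n$ for most $n$.

The full product is not $w$-covered for any width $w$. Among all pairs $(W,Y)$ in which $W$ is a width and $Y$ is not $W$-covered, choose one with the cardinal $\kappa=|Y|$ least. Write $Y=\{h_\alpha:\alpha<\kappa\}$.

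Choose a width $w$ growing so slowly that, with $Q_n=(w_n+1)^{w_n+1}$,
$$w_n^2Q_n^{w_n}\le W_n\quad\text{for most }n. \tag{9}$$
By minimality of $\kappa$, for each $\alpha<\kappa$ the set $\{h_\beta:\beta<\alpha\}$ is $w$-covered. Fix sets $\Sigma_{\alpha,n}$ witnessing this.

**Finite trees of discs.** For each $n$, abbreviate $w=w_n$ and $Q=Q_n$, and put $t_i=Q^{i-w}$ for $0\le i\le w$. Choose $c_n\in\mathbb D$ with $|c_n|$ strictly increasing and $G(0,c_n)\le2^{-n}t_0$. The disc $X_n=\{G(\cdot,c_n)\ge t_0\}$ lies in the circle $|z|=|c_n|$.

To each word $x$ of length $|x|\le w$ in the alphabet $\{0,\dots,n\}$ we attach a point $p_x\in X_n$. Start with $p_\emptyset=c_n$. For $|x|=i<w$, choose the $n+1$ points $p_{xj}$ in distinct residue classes of the closed disc $\{G(\cdot,p_x)\ge t_i\}$. Let $O_{xj}=\Delta(p_{xj},t_i)$ be these classes. The discs $O_x$ for words of a given length are pairwise disjoint.

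Let $E_{\alpha,n}$ be the set of nonempty words of length at most $w$ whose last letter is $h_\alpha(n)$ and whose other letters lie in $\Sigma_{\alpha,n}$. Then $|E_{\alpha,n}|\le w^w$. Put
$$\mu_{\alpha,n}=\sum_{x\in E_{\alpha,n}}\frac{w}{t_{|x|}}\,[p_x],\qquad \mu_{\alpha,B}=\sum_{n\in B}\mu_{\alpha,n}\quad(B\in U).$$
The coefficients are integers, and
$$\sum_{x\in E_{\alpha,n}}\frac{w}{t_{|x|}}\,t_{|x|-1}\le\frac{w^{w+1}}Q\le1 .$$
So $u_{\mu_{\alpha,n}}\le1$ outside the discs $O_x$ with $x\in E_{\alpha,n}$. The same inequality shows that $\mu_{\alpha,n}$ has mass at most $1/t_0$. Its potential is therefore at most $2^{-n}$ off the circle $|z|=|c_n|$. Hence $\mu_{\alpha,B}$ is a divisor, and
$$u_{\mu_{\alpha,B}}\le2\quad\text{outside }\bigcup_{n\in B}\ \bigcup_{x\in E_{\alpha,n}}O_x. \tag{10}$$

**The point.** Let $\alpha_1<\dots<\alpha_l<\kappa$ and $B\in U$. Most $n$ satisfy $n\in B$, $w_n\ge l$, and $h_{\alpha_i}(n)\in\Sigma_{\alpha_j,n}$ for all $i<j$. For such $n$, consider the word $x=h_{\alpha_1}(n)\cdots h_{\alpha_l}(n)$. Its prefix $y$ of length $i$ lies in $E_{\alpha_i,n}$, and $G(p_x,p_y)\ge t_i$. Hence
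$$u_{\mu_{\alpha_i,B}}(p_x)\ge w_n\qquad(1\le i\le l).$$

The points $p_x$, over all $n$, form a sequence with absolute values tending to $1$. We have just shown that its subsets $\{u_{\mu_{\alpha,B}}\ge N\}$, for $\alpha<\kappa$, $B\in U$ and $N\in\mathbb N$, have infinite finite intersections. Let $\varphi\in\mathfrak M_0$ be the limit of the $\delta_{p_x}$ along a nonprincipal ultrafilter containing all these subsets. Then $u_{\mu_{\alpha,B}}(\varphi)=\infty$ for all $\alpha$ and $B$.

**Regular points.** Let $\psi$ be a regular point, defined by a regular sequence $S$ with bound $C$. Any two points of $X_n$ satisfy $G\ge t_0$, so $|S\cap X_n|\le1+CQ^w$.

Let $\Sigma_n$ be the set of last letters of those words $x$ of the $n$-th tree for which $O_x$ meets $S$. Each point lies in at most $w$ of the discs $O_x$. So $|\Sigma_n|\le w(1+CQ^w)$, and by (9) this is at most $W_n$ for most $n$.

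Since $Y$ is not $W$-covered, there is $\alpha$ with $B=\{n:h_\alpha(n)\notin\Sigma_n\}\in U$. By (10), $u_{\mu_{\alpha,B}}\le2$ on $S$, and hence at $\psi$. By (4), $I(\mu_{\alpha,B})$ lies in $\ker\varphi$ but not in $\ker\psi$. ∎

*Proof of Theorem 5(c).* Take $\varphi$ from Proposition 11. It is not a regular point, so by Lemma 10 its kernel is stable under differentiation.

Every point of $\mathfrak M_0'$ dominates a regular point. So $\ker\varphi$ is not contained in the kernel of any point of $\mathfrak M_0'$. In particular $\ker\varphi\neq0$, and $\varphi$ dominates no point of $\mathfrak M_0'$.

Suppose $\ker\varphi$ is not maximal. By Theorem 4(b) and $(*)$, there is $\psi\in\mathfrak C$ with $\psi<\varphi$. Choose $f,r$ with $\psi(f)<r<\varphi(f)$. Theorem 4(c) gives $\psi'\in\mathfrak M_0'$ with $\psi'\ge\psi$ and $\psi'(f)=r$. By Theorem 4(a), $\psi'\le\varphi$, a contradiction. ∎

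## References

[A] J. Araujo, *Nonmaximal ideals and the Berkovich space of the algebra of bounded analytic functions*, arXiv:1703.03620.

[Ba] W. Bartenwerfer, *Die Lösung des nicht-archimedischen Corona-Problems für beliebige Dimension*, J. Reine Angew. Math. 319 (1980).

[Be] V. Berkovich, *Spectral Theory and Analytic Geometry over Non-Archimedean Fields*, Amer. Math. Soc., 1990.

[D] C. Deninger, *Invariant functions on $p$-divisible groups and the $p$-adic Corona problem*, arXiv:0902.1603.

[E1] A. Escassut, *The ultrametric corona problem and spherically complete fields*, Proc. Edinburgh Math. Soc. 53 (2010).

[E2] A. Escassut, *Survey on the Kakutani problem in $p$-adic analysis I, II*, Sarajevo J. Math. 15 (2019), 245–263; 16 (2020), 55–70.

[EM] A. Escassut and N. Maïnetti, *The ultrametric corona problem*, hal-00681913.

[H] K. Hoffman, *Bounded analytic functions and Gleason parts*, Ann. of Math. 86 (1967).

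[KST] M. Kerz, S. Saito and G. Tamme, *Towards a non-archimedean analytic analog of the Bass–Quillen conjecture*, arXiv:1608.00703.

[L] M. Lazard, *Les zéros des fonctions analytiques d'une variable sur un corps valué complet*, Publ. Math. IHÉS 14 (1962).

[P] M. van der Put, *The non-archimedean corona problem*, Mém. Soc. Math. France 39–40 (1974).
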